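\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\gc}{\gamma^{\operatorname{Cost}}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Complexity Bounds for Multilevel Best Linear Unbiased Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
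We determine the cost of the sample allocation optimal multilevel best linear unbiased estimator (SAOB) up to constant factors. Schaden and Ullmann [\textit{SIAM/ASA J. Uncertain. Quantif.}, (2021)] assumed a pathwise error expansion, bounded this cost from above by that of a Richardson extrapolation (RE) estimator, and asked whether the SAOB can be asymptotically cheaper. For geometrically growing model costs we prove matching upper and lower bounds. They hold for every positive definite covariance matrix, need no expansion, and account for integer sample numbers. Moreover, no adaptive, randomized or nonlinear sampling algorithm improves on a suitably chosen SAOB by more than constant factors. The RE bound turns out to be optimal in the worst case, including its logarithmic factor. For individual model families the SAOB can be cheaper. In particular, the logarithmic factor disappears whenever the rescaled discretization errors have summable Kolmogorov widths. For arbitrary model costs we describe the cost by best sparse approximation, up to a logarithmic factor that cannot be removed.
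\end{abstract}

\section{Introduction}\label{sec:intro}
Many tasks in uncertainty quantification require the expectation of an output $Z$ that is accessible only through discretizations $Z_1,Z_2,\dots$ of increasing accuracy and increasing cost $w_1,w_2,\dots$. Multilevel Monte Carlo (MLMC) \cite{Cliffe,Giles08,Giles15}, multifidelity Monte Carlo \cite{PWG} and approximate control variates \cite{GGEJ} save work by evaluating several of these models at the same random input. Schaden and Ullmann \cite{SU20} optimized over all such linear combinations and all sample allocations. The resulting estimator, the SAOB, has minimal variance for a given budget, but it is known only as the solution of an optimization problem over $2^L-1$ groups of models.

In \cite{SU21} the same authors bounded the cost of the SAOB by comparing it with Richardson extrapolation (RE) estimators. Suppose that $Z_\ell-Z$ has a pathwise expansion in powers of $2^{-\ell}$ with a remainder of order $2^{-\ell\gamma^q}$, and that $w_\ell\le c2^{\ell\gc}$. Then a mean square error (MSE) of $\eps^2$ costs at most a multiple of $\eps^{-2}$, $\eps^{-2}(\log\eps)^2$ or $\eps^{-\gc/\gamma^q}$, according as $\gc$ is smaller than, equal to, or larger than $2\gamma^q$. Whether the SAOB has a smaller complexity than the RE estimator is left open in \cite[Section~7]{SU21}.

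We analyze the SAOB directly. Let $d_k$ be the standard deviation of the residual in the linear regression of $Z$ on $Z_1,\dots,Z_k$. Let the costs grow geometrically, and let the SAOB target a combination of $Z_1,\dots,Z_L$ that involves $Z_L$ and has $L^2$-distance at most $\eps/2$ from $Z$. We prove that its cost for an MSE of $\eps^2$ is bounded above and below by multiples of
\begin{equation}\label{eq:intro}
w_L+\eps^{-2}\Big(\sum_{k=1}^L\sqrt{w_k}\,d_{k-1}\Big)^2 .
\end{equation}
The constants depend on the costs only. The bound of \cite{SU21} follows by inserting $d_k\le c2^{-k\gamma^q}$, and \eqref{eq:intro} shows exactly when that bound is not attained.

Several related results should be mentioned. Croci, Willcox and Wright \cite{CWW} compute the relaxed optimal allocation by semidefinite programming. Rex and Qian \cite{RQ} derive optimal allocations analytically for nested multifidelity control variates. The estimator in our upper bound is also nested, and the new point is that no other choice of groups is better by more than a constant. Optimal weights in MLMC are studied in \cite{LiWare}, where they leave the asymptotic complexity unchanged, and extrapolated MLMC is analyzed in \cite{LP}. Cowen-Breen et al.\ \cite{MultiPPI} prove that the optimal linear estimator is minimax among estimators with a nonadaptive allocation when the means are unrestricted. We allow adaptive algorithms and prior bounds on the discretization error. Lower bounds that match multilevel algorithms up to logarithms are known for Lipschitz functionals on path spaces \cite{CDMR}, in a different information model. Finally, the SAOB is treated at length in Schaden's dissertation \cite{Thesis}, which, as we recall, also discusses lower bounds for linear estimators. We have not checked our statements against that text, and our comparisons refer to \cite{SU21}.

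We make four contributions: $(i)$ the two-sided formula \eqref{eq:intro}, with a counterpart for arbitrary costs; $(ii)$ optimality of the SAOB, up to constants, among all sampling algorithms; $(iii)$ sharpness of the RE bound for every coupling number; and $(iv)$ a smaller bound in the critical case $\gc=2\gamma^q$, which together with $(iii)$ answers the question of \cite{SU21}. We also prove the boundedness of the weights conjectured in \cite[Section~3.4]{SU21}. As in \cite{SU21}, the covariances are known to the SAOB and the cost of estimating them is not counted.

Section~\ref{sec:problem} fixes the setting and recalls the RE estimators. The two-sided bounds are proved in Section~\ref{sec:sharp}, and general algorithms are treated in Section~\ref{sec:general}. Section~\ref{sec:compare} compares the SAOB with the RE estimators, and Section~\ref{sec:conclusions} summarizes. Four lemmas are proved in the appendices.

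\section{Problem formulation}\label{sec:problem}
Let $Z,Z_1,Z_2,\dots$ be square integrable, let $\mu_\ell=\E[Z_\ell]$, and let one evaluation of $Z_\ell$ cost $w_\ell>0$. We assume that all finite sections of the model covariance matrix $C=(\Cov(Z_\ell,Z_j))_{\ell,j}$ are positive definite. For a finitely supported vector $\beta$ we write
\[
Z_\beta:=\sum_\ell\beta_\ell Z_\ell,\qquad \|\beta\|_C:=\Var(Z_\beta)^{1/2},\qquad W(\beta):=\sum_{\ell\in\supp\beta}w_\ell .
\]
The letter $c$ denotes positive constants that do not depend on levels or tolerances, and $A\simeq B$ means $A\le cB$ and $B\le cA$.

\subsection{Sample allocation optimal estimator}
Fix a \emph{bias vector} $\alpha\in\R^L$. A linear unbiased estimator of $\alpha^T\mu$ has the form
\begin{equation}\label{eq:linear}
\widehat\mu_\alpha=\sum_{i=1}^N Z_{b^i}(\omega_i),\qquad b^i\in\R^L,\qquad\sum_{i=1}^N b^i=\alpha,
\end{equation}
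with independent inputs $\omega_i$. Its variance is $\sum_i\|b^i\|_C^2$ and its cost is $\sum_iW(b^i)$. It has \emph{coupling number} $s$ if every $b^i$ has at most $s$ nonzero entries.

The SAOB with budget $p$ has the smallest variance among the estimators \eqref{eq:linear} of cost at most $p$ \cite[Theorem~3.2]{SU20}. This is the only property we use, and it may be taken as the definition. The estimator $\mathrm{SAOB},s$ is defined in the same way with coupling number $s$. We write $P(\alpha,\delta)$ for the smallest budget at which the SAOB has variance at most $\delta^2$. Thus $P(\alpha,\delta)$ is the least cost of an estimator \eqref{eq:linear} with this variance, and it includes the cost of integer sample numbers.

\subsection{Cost of a decomposition}
The relaxed allocation problem leads to the quantity
\[
J(\alpha):=\inf\Big\{\sum_k\sqrt{W(\beta^k)}\,\|\beta^k\|_C:\ \alpha=\sum_k\beta^k\Big\},
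\]
where the infimum is over finite decompositions in $\R^L$. The next lemma is the standard MLMC calculation, cf.\ \cite{Giles15,SU21}.

\begin{lemma}[Sample allocation]\label{lem:alloc}
We have $P(\alpha,\delta)\ge\max\{W(\alpha),\delta^{-2}J(\alpha)^2\}$. Conversely, let $\alpha=\sum_k\beta^k$ and $\|\beta^k\|_C\le\sigma_k$. Then a sum of independent sample means of the $Z_{\beta^k}$ has variance at most $\delta^2$ and cost at most
\begin{equation}\label{eq:alloc}
\sum_kW(\beta^k)+\delta^{-2}\Big(\sum_k\sqrt{W(\beta^k)}\,\sigma_k\Big)^2 .
\end{equation}
\end{lemma}
\begin{proof}
Every model in $\supp\alpha$ occurs at least once in \eqref{eq:linear}. By the Cauchy--Schwarz inequality, $J(\alpha)^2\le\sum_iW(b^i)\sum_i\|b^i\|_C^2$. For the converse, discard the zero vectors, put $\Sigma=\sum_k\sqrt{W(\beta^k)}\sigma_k$, and use $\lceil\delta^{-2}\Sigma\sigma_k/\sqrt{W(\beta^k)}\rceil$ samples of $Z_{\beta^k}$.
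\end{proof}

\subsection{Richardson extrapolation estimators}
The following is the hypothesis of \cite[Section~3.3]{SU21}, with the random variables rescaled and with a two-sided cost bound. It is used only where stated.

\begin{assumption}[Pathwise expansion]\label{ass:exp}
Let $q\ge2$, $0=\gamma^1<\dots<\gamma^q$, $x_j:=2^{-\gamma^j}$ and $\gc>0$. The costs satisfy $w_\ell\simeq2^{\ell\gc}$, and
\begin{equation}\label{eq:exp}
Z_\ell=Z+\sum_{j=2}^{q-1}c_jx_j^\ell+r_\ell,\qquad \|Z\|_{L^2}\le1,\quad\|c_j\|_{L^2}\le1,\quad\|r_\ell\|_{L^2}\le x_q^\ell .
\end{equation}
\end{assumption}

We identify a vector $\beta$ with the polynomial $\beta(x)=\sum_\ell\beta_\ell x^\ell$. Then \eqref{eq:exp} gives
\begin{equation}\label{eq:poly}
Z_\beta=\beta(1)Z+\sum_{j=2}^{q-1}\beta(x_j)c_j+\sum_\ell\beta_\ell r_\ell .
\end{equation}
For $2\le s\le q$ the RE vectors of \cite{SU21} are $v^{0,s}=0$ and, for $k\ge1$,
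\begin{equation}\label{eq:v}
v^{k,s}(x)=x\prod_{j=2}^k\frac{x-\tilde x_j}{1-\tilde x_j},\qquad \tilde x_j:=\begin{cases}x_j,&j<s,\\0,&j\ge s.\end{cases}
\end{equation}
With $\pi_s(x):=\prod_{j=2}^{s-1}(x-x_j)/(1-x_j)$ we have
\begin{equation}\label{eq:vdiff}
v^{k,s}=x^{k-s+2}\pi_s\quad(k\ge s-1),\qquad v^{k,s}-v^{k-1,s}=x^{k-s+1}(x-1)\pi_s\quad(k\ge s).
\end{equation}
So every difference $v^{k,s}-v^{k-1,s}$ has degree $k$ and at most $s$ nonzero entries. For $2\le s,t\le q$, the \emph{weighted RE estimator} uses the decomposition
\begin{equation}\label{eq:wre}
v^{L,t}=\sum_{k=1}^La_k\,(v^{k,s}-v^{k-1,s}),
\end{equation}
which determines the weights $a_k$. The case $s=t$ is the RE estimator, and $s=t=2$ is MLMC.

\begin{lemma}[RE vectors and weights]\label{lem:re}
Let Assumption~\ref{ass:exp} hold and let $2\le s,t\le q$. There is a constant $c_0$, depending only on the rates, such that
\[
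\|Z-Z_{v^{k,s}}\|_{L^2}\le c_0x_s^k\quad(k\ge0),\qquad |a_k|\le c_0\quad(1\le k\le L).
\]
If $s>t$, then $0\le a_k\le1$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:re}.
\end{proof}
The error bound and the case $s\le t$ are due to \cite{SU21}. The case $s>t$ is conjectured there. It extends the cost bound for weighted RE estimators in \cite[Section~3.4]{SU21} to all $s,t\le q$.

\section{Two-sided cost bounds}\label{sec:sharp}
In this section no relation between the models is assumed.

\subsection{Geometrically growing costs}
\begin{assumption}[Cost growth]\label{ass:cost}
There is $\kappa\ge1$ such that $\sum_{j=1}^k\sqrt{w_j}\le\kappa\sqrt{w_k}$ for all $k$.
\end{assumption}
This holds if $w_\ell\simeq2^{\ell\gc}$ with $\gc>0$. It implies $\sum_{j\le k}w_j\le\kappa^2w_k$ and $w_k\to\infty$. For $k\ge0$ let $\mathcal V_k:=\spn\{1,Z_1,\dots,Z_k\}\subset L^2$, and for $X\in L^2$ define
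\[
d_k(X):=\dist(X,\mathcal V_k),\qquad T_L(X):=\sum_{k=1}^L\sqrt{w_k}\,d_{k-1}(X).
\]
Both are seminorms, and $d_0(X)$ is the standard deviation of $X$. They are easy to compute: if $GG^T$ is the Cholesky factorization of the $L\times L$ section of $C$, then $d_k(Z_\alpha)^2=\sum_{j>k}(G^T\alpha)_j^2$.

\begin{theorem}[Cost of the SAOB]\label{thm:main}
Let Assumption~\ref{ass:cost} hold. For all $L$, all $\alpha\in\R^L$ with $\alpha_L\ne0$ and all $\delta>0$,
\begin{equation}\label{eq:main}
\max\Big\{w_L,\ \frac{T_L(Z_\alpha)^2}{\kappa^2\delta^2}\Big\}\le P(\alpha,\delta)\le\kappa^4w_L+\frac{\kappa^2T_L(Z_\alpha)^2}{\delta^2}.
\end{equation}
The upper bound also holds if $\alpha_L=0$.
\end{theorem}
\begin{proof}
Let $\beta\neq0$ and let $n$ be the largest index in its support. Then $d_{k-1}(Z_\beta)$ vanishes for $k>n$ and is at most $\|\beta\|_C$ otherwise. Hence
\begin{equation}\label{eq:atom}
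T_L(Z_\beta)\le\|\beta\|_C\sum_{k\le n}\sqrt{w_k}\le\kappa\sqrt{W(\beta)}\,\|\beta\|_C .
\end{equation}
Since $T_L$ is a seminorm, summing over a decomposition of $\alpha$ gives $T_L(Z_\alpha)\le\kappa J(\alpha)$. The lower bound now follows from Lemma~\ref{lem:alloc}.

Let $\Pi_k$ be the orthogonal projection onto $\mathcal V_k$. There are vectors $\beta^k$ supported in $\{1,\dots,k\}$ with
\[
Z_{\beta^k}-\E[Z_{\beta^k}]=(\Pi_k-\Pi_{k-1})Z_\alpha,\qquad k=1,\dots,L.
\]
The right-hand sides add up to $Z_\alpha-\E[Z_\alpha]$, so $\sum_k\beta^k=\alpha$ by positive definiteness. Moreover, $\|\beta^k\|_C\le d_{k-1}(Z_\alpha)$, $W(\beta^k)\le\kappa^2w_k$ and $\sum_kW(\beta^k)\le\kappa^4w_L$. Inserting this in \eqref{eq:alloc} gives the upper bound.
\end{proof}

\begin{corollary}[Cost in terms of the exact output]\label{cor:main}
Let Assumption~\ref{ass:cost} hold, and let $\alpha\in\R^L$ satisfy $\alpha_L\ne0$ and $\|Z-Z_\alpha\|_{L^2}\le\eps/2$. The smallest budget $P_\eps$ at which the SAOB with bias vector $\alpha$ estimates $\E[Z]$ with MSE at most $\eps^2$ satisfies
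\[
P_\eps\simeq w_L+\eps^{-2}\,T_L(Z)^2,
\]
with constants that depend only on $\kappa$.
\end{corollary}
\begin{proof}
The bias is at most $\eps/2$, so $P_\eps=P(\alpha,\delta)$ for some $\delta\in[\eps/2,\eps]$. Also
\[
|T_L(Z)-T_L(Z_\alpha)|\le T_L(Z-Z_\alpha)\le\kappa\sqrt{w_L}\,\eps/2 .
\]
Thus replacing $Z_\alpha$ by $Z$ in \eqref{eq:main} changes the bounds only by constant factors.
\end{proof}

\begin{remark}
The upper bound remains valid with $w_\ell$ replaced by any majorant that satisfies Assumption~\ref{ass:cost}. Under \eqref{eq:exp}, Lemma~\ref{lem:re} gives $d_k(Z)\le c_0x_q^k$, and the choice $\alpha=v^{L,q}$ recovers the bound of \cite{SU21}. Assumption~\ref{ass:cost} is also necessary for a formula like \eqref{eq:main}: for $C=I$ and $\alpha=e_L$ we have $P(\alpha,1)=w_L$ and $T_L(Z_\alpha)=\sum_{k\le L}\sqrt{w_k}$.
\end{remark}

\subsection{Arbitrary costs}
Without Assumption~\ref{ass:cost}, a group cannot be filled up with all coarser models at a constant factor in cost. The regression residuals are then replaced by the error of best approximation at cost $t>0$,
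\[
A(t):=\min\{\|\alpha-\beta\|_C:\ \beta\in\R^L,\ W(\beta)\le t\}.
\]
The next proof uses Maurey's empirical method \cite{Pisier}. One additional sample restores unbiasedness.

\begin{theorem}[Cost of the SAOB for arbitrary costs]\label{thm:arbitrary}
Let $w_1,\dots,w_L>0$ be arbitrary and $0\ne\alpha\in\R^L$. Put $A^*:=\sup_{t>0}\sqrt t\,A(t)$ and $w_{\min}:=\min_{\ell\le L} w_\ell$. Then
\begin{gather}
\max\{W(\alpha),\delta^{-2}J(\alpha)^2\}\le P(\alpha,\delta)\le W(\alpha)+16\,\delta^{-2}J(\alpha)^2,\label{eq:integer}\\
\tfrac13A^*\le J(\alpha)\le6\int_0^\infty\frac{A(t)}{\sqrt t}\,dt\le6\Big(2+\log\frac{W(\alpha)}{w_{\min}}\Big)A^* .\label{eq:sparse}
\end{gather}
\end{theorem}
\begin{proof}
Take a decomposition of $\alpha$ into nonzero vectors $\beta^k$. Put $W_k=W(\beta^k)$, $\sigma_k=\|\beta^k\|_C$ and $\Sigma=\sum_k\sqrt{W_k}\sigma_k$. For $\lambda>0$ let $N_k$ be independent Poisson variables with means $m_k=\lambda\sigma_k/\sqrt{W_k}$, and define
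\[
\tilde\alpha=\sum_k\frac{N_k}{m_k}\beta^k,\qquad U=\sum_kN_kW_k,\qquad V=\sum_kN_k\frac{\sigma_k^2}{m_k^2}+\|\alpha-\tilde\alpha\|_C^2 .
\]
Then $\E[U]=\lambda\Sigma$ and $\E[V]=2\sum_k\sigma_k^2/m_k=2\Sigma/\lambda$. Since $U/\E[U]+V/\E[V]$ has mean $2$, we can fix a realization with $U\le2\lambda\Sigma$ and $V\le4\Sigma/\lambda$. Note that $W(\tilde\alpha)\le U$.

In \eqref{eq:linear}, use $N_k$ copies of $\beta^k/m_k$ for each $k$, and one copy of $\alpha-\tilde\alpha$. This estimator has variance $V$ and cost at most $2U+W(\alpha)$. The choice $\lambda=4\Sigma/\delta^2$ and the infimum over decompositions give the upper bound in \eqref{eq:integer}. The lower bound is Lemma~\ref{lem:alloc}. The choice $\lambda=t/(2\Sigma)$ gives $A(t)^2\le V\le8\Sigma^2/t$, and hence the first inequality in \eqref{eq:sparse}.

For $j\in\mathbb Z$ let $\alpha^j$ attain $A(2^j)$. Then $\alpha^j=0$ for small $j$ and $\alpha^j=\alpha$ for large $j$. The difference $\alpha^{j+1}-\alpha^j$ has cost at most $3\cdot2^j$ and norm at most $2A(2^j)$. As $A$ is nonincreasing,
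\[
J(\alpha)\le2\sqrt3\sum_j2^{j/2}A(2^j)\le\frac{2\sqrt3}{2-\sqrt2}\sum_j\int_{2^{j-1}}^{2^j}\frac{A(t)}{\sqrt t}\,dt,
\]
and the constant is less than $6$. Finally, $A(t)=\|\alpha\|_C\le A^*/\sqrt{w_{\min}}$ for $t<w_{\min}$, $A(t)=0$ for $t\ge W(\alpha)$, and $A(t)\le A^*/\sqrt t$ in between.
\end{proof}

\begin{example}[The logarithm is necessary]
Let all $w_\ell=1$, so that $A(t)=A(\lfloor t\rfloor)$. For $C=I$ and $\alpha_\ell=1/\ell$ we have $A(n)^2=\sum_{n<\ell\le L}\ell^{-2}$. Here $J(\alpha)\ge\log L$, because $\sum_\ell|\beta_\ell|\le\sqrt{W(\beta)}\|\beta\|_C$ for all $\beta$. For $C=I+\mathbf 1\mathbf 1^T$ and $\alpha_\ell=1/L$, splitting $\alpha$ into its coordinates gives $J(\alpha)\le\sqrt2$. In this case, for $0\le n\le L$,
\[
A(n)^2=\frac{L-n}{L^2}+\frac{(L-n)^2}{L^2(n+1)}=\frac{(L-n)(L+1)}{L^2(n+1)} .
\]
In both cases $A(n)^2$ is between $1$ and $4$ times $(L-n)/((n+1)(L+1))$. So the order of $A$ does not determine $J$ to within less than a logarithmic factor.
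\end{example}

\section{Lower bounds for general algorithms}\label{sec:general}
We now drop linearity, unbiasedness and the fixed allocation. An \emph{algorithm} has access to independent inputs $\omega_1,\omega_2,\dots$, which it does not observe. In each step it selects a new pair $(i,\ell)$, pays $w_\ell$, and observes $Z_\ell(\omega_i)$. It stops almost surely and returns a number. All decisions are measurable functions of the past observations and an independent random seed. The algorithm has coupling number $s$ if it evaluates at most $s$ models at each input.

We write sequences of means as $y=(y_\infty,y_1,y_2,\dots)$, where $y_\infty$ refers to $Z$, and we put $\beta^Ty=\sum_{\ell<\infty}\beta_\ell y_\ell$. Both theorems below rest on Le Cam's two-point method \cite[Chapter~2]{Tsybakov} in the following form.

\begin{lemma}[Two-point bound]\label{lem:twopoint}
Consider two jointly Gaussian families $(Z,Z_1,Z_2,\dots)$ with the same covariances and with means $y$ and $-y$. Let an algorithm have expected cost at most $p$ for the first family. Suppose that
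\begin{equation}\label{eq:certificate}
|\beta^Ty|\le\frac{\sqrt{W(\beta)}\,\|\beta\|_C}{2\sqrt p}
\end{equation}
for every $\beta$ supported in a set of models that the algorithm may evaluate at one input. Then its MSE is at least $y_\infty^2/2$ for one of the two families.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:twopoint}.
\end{proof}

\subsection{Optimality of the SAOB}
Fix the covariances of $(Z,Z_1,Z_2,\dots)$. Prior knowledge about the means is described by a nonempty convex set $\mathcal M=-\mathcal M$ of sequences $y$. Examples are a bound $|y_\ell-y_\infty|\le c2^{-\ell\gamma}$ or a weak error expansion with bounded coefficients. The worst-case bias of $\alpha$ is
\[
B(\alpha):=\sup_{y\in\mathcal M}|y_\infty-\alpha^Ty| .
\]
We measure an algorithm by its largest root MSE over all families with the given covariances and with means in $\mathcal M$. Let $e(p)$ be the infimum of this error over all algorithms whose cost never exceeds $p$. Let $e^{\mathrm{SAOB}}(p)$ be the infimum over the SAOBs with budget $p$ and any bias vector. Clearly $e(p)\le e^{\mathrm{SAOB}}(p)$. The converse uses the duality between linear estimators and hardest one-dimensional subproblems, which goes back to Donoho \cite{Donoho}.

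\begin{theorem}[Optimality among all algorithms]\label{thm:minimax}
Let Assumption~\ref{ass:cost} hold, let $p\ge w_1$, and put
\[
L:=\max\{\ell:w_\ell\le p\},\qquad\Phi(p):=\inf_{\alpha\in\R^L}\big\{B(\alpha)+p^{-1/2}T_L(Z_\alpha)\big\}.
\]
Then
\[
e^{\mathrm{SAOB}}(2\kappa^4p)\le\Phi(p)\le3\kappa\,e(p).
\]
\end{theorem}
\begin{proof}
For $\alpha\ne0$ apply Theorem~\ref{thm:main} with $\delta=p^{-1/2}T_L(Z_\alpha)$. The cost is at most $\kappa^4w_L+\kappa^2p\le2\kappa^4p$ and the error is at most $B(\alpha)+\delta$. For $\alpha=0$ the zero estimator has error $B(0)$. This proves the first inequality.

The map $\beta\mapsto p^{-1/2}T_L(Z_\beta)$ is a norm on $\R^L$. Let $D$ be the unit ball of its dual norm, and set
\[
\theta:=\sup\{y_\infty:\ y\in\mathcal M,\ (y_1,\dots,y_L)\in D\}\ge0.
\]
Let $y$ be admissible in this supremum. Then $\pm y/(2\kappa)\in\mathcal M$, and by \eqref{eq:atom} the sequence $y/(2\kappa)$ satisfies \eqref{eq:certificate} for all $\beta\in\R^L$. An algorithm with budget $p$ cannot evaluate $Z_\ell$ for $\ell>L$. So Lemma~\ref{lem:twopoint} gives $e(p)\ge\theta/(2\sqrt2\kappa)\ge\theta/(3\kappa)$.

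It remains to show $\Phi(p)\le\theta$, and we may assume $\theta<\infty$. The projection of $\mathcal M$ to the coordinates $(y_\infty,y_1,\dots,y_L)$ is disjoint from $(\theta,\infty)\times D$, and both sets are convex. Hence there is $(\alpha_0,\alpha)\ne0$ with
\[
\alpha_0y_\infty-\alpha^Ty\le\alpha_0t-\alpha^Tz\qquad\text{for all }y\in\mathcal M,\ t>\theta,\ z\in D.
\]
Letting $t\to\infty$ shows $\alpha_0\ge0$. If $\alpha_0=0$, then $y=0$ gives $\alpha^Tz\le0$ on the neighborhood $D$ of the origin, so $\alpha=0$, a contradiction. We may therefore take $\alpha_0=1$. Optimizing over $y$, $t$ and $z$ yields $B(\alpha)\le\theta-p^{-1/2}T_L(Z_\alpha)$.
\end{proof}

\begin{example}[Criterion for the Monte Carlo rate]
Let $\mathcal M$ consist of the sequences $(\Cov(Z,Y),\Cov(Z_1,Y),\dots)$ with $\Var(Y)\le1$. Then $B(\alpha)=d_0(Z-Z_\alpha)$, so the weak error of each combination is bounded by its strong error. We claim that
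\[
\Phi(p)\simeq d_L(Z)+p^{-1/2}T_L(Z).
\]
For the upper bound take the regression coefficients of $Z$, which satisfy $B(\alpha)=d_L(Z)$ and $d_k(Z_\alpha)\le d_k(Z)$. For the lower bound use $B(\alpha)\ge d_L(Z)$ and $T_L(Z)\le T_L(Z_\alpha)+\kappa\sqrt p\,B(\alpha)$. Since $p<w_{L+1}$, the right-hand side of the claim lies between $p^{-1/2}T_L(Z)$ and $p^{-1/2}T_{L+1}(Z)$. Thus the rate $p^{-1/2}$ is attained, by the SAOB or by any algorithm, if and only if $\sum_k\sqrt{w_k}\,d_{k-1}(Z)<\infty$.
\end{example}

\begin{remark}
Theorem~\ref{thm:minimax} fails without a condition on the costs. Take $N$ uncorrelated models with unit cost, unit variance and $|\mu_\ell|\le1$, and let $Z$ be their average. An SAOB with budget at most $N/2$ has worst-case bias at least $1/2$. Averaging $p$ independent evaluations of randomly selected models gives an MSE of at most $2/p$.
\end{remark}

\subsection{Sharpness of the RE bound}
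For $2\le s\le q$ define
\[
\phi_s(\eps):=\begin{cases}\eps^{-2},&\text{if }\gc<2\gamma^s,\\ \eps^{-2}(\log\eps)^2,&\text{if }\gc=2\gamma^s,\\ \eps^{-2-(\gc-2\gamma^s)/\gamma^q},&\text{if }\gc>2\gamma^s.\end{cases}
\]
Under Assumption~\ref{ass:exp}, and for $x_q^L\simeq\eps\le1/2$, a geometric sum shows that
\begin{equation}\label{eq:phi}
\phi_s(\eps)\simeq\eps^{-2}\Sigma_s^2,\qquad\Sigma_s:=\sum_{k=1}^L\sqrt{w_k}\,x_s^k .
\end{equation}
An algorithm with a small coupling number may combine levels that are far apart. The next lemma shows that this does not help.

\begin{lemma}[Sparse polynomials]\label{lem:sparse}
Let $1=x_1>\dots>x_s>0$. There is a constant $c$ such that every polynomial $\beta$ with at most $s$ nonzero coefficients satisfies
\[
|\beta_\ell|\le c\,x_s^{-\ell}\max_{j\le s}|\beta(x_j)|\qquad\text{for all }\ell.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:sparse}.
\end{proof}

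\begin{theorem}[Worst-case complexity under an expansion]\label{thm:worst}
Fix the rates and costs in Assumption~\ref{ass:exp}, and let $\mathcal A$ be the class of all families that satisfy \eqref{eq:exp}. Let $2\le s\le\infty$, $\bar s=\min\{s,q\}$ and $0<\eps\le x_q/4$.
\begin{itemize}
\item[$(i)$] A weighted RE estimator, and hence $\mathrm{SAOB},s$, achieves an MSE of at most $\eps^2$ for every family in $\mathcal A$ at cost at most $c\,\phi_{\bar s}(\eps)$.
\item[$(ii)$] Every algorithm with coupling number $s$ and an MSE of at most $\eps^2$ on $\mathcal A$ has expected cost at least $c^{-1}\phi_{\bar s}(\eps)$ for some family in $\mathcal A$. This holds even if the algorithm is told the covariances.
\end{itemize}
\end{theorem}
\begin{proof}
Part $(i)$ is the result of \cite{SU21}. Take the least $L\ge1$ with $c_0x_q^L\le\eps/2$, and use \eqref{eq:wre} with $(\bar s,q)$ in place of $(s,t)$. By Lemma~\ref{lem:re} we may take $\sigma_k=cx_{\bar s}^k$ and $\delta=\eps/2$ in \eqref{eq:alloc}. The cost is at most $c(w_L+\eps^{-2}\Sigma_{\bar s}^2)$, and the second term dominates because $x_{\bar s}\ge x_q$.

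For $(ii)$, let $\xi_1,\xi_2,\dots$ and $c_2,\dots,c_{q-1}$ be independent standard normal variables. Put $a=\frac12(1-x_q^2)^{1/2}$ and
\begin{equation}\label{eq:hard}
Z=a\sum_{k\ge1}x_q^k\xi_k,\qquad Z_\ell=a\sum_{k\le\ell}x_q^k\xi_k+\sum_{j=2}^{q-1}c_jx_j^\ell .
\end{equation}
Then $\|Z\|_{L^2}\le1/2$ and $\|r_\ell\|_{L^2}\le x_q^\ell/2$, and $C$ is positive definite. We claim that every $\beta$ with at most $s$ nonzero entries satisfies
\begin{equation}\label{eq:tail}
\Big|\sum_{\ell\ge k}\beta_\ell\Big|\le c\,x_{\bar s}^{-k}\|\beta\|_C\qquad\text{for all }k\ge1.
\end{equation}
If $s\ge q$, this follows from $\Cov(Z_\beta,\xi_k)=ax_q^k\sum_{\ell\ge k}\beta_\ell$. If $s<q$, we use $\Cov(Z_\beta,\xi_1)=ax_q\beta(1)$ and $\Cov(Z_\beta,c_j)=\beta(x_j)$ to get $\max_{j\le s}|\beta(x_j)|\le c\|\beta\|_C$. Lemma~\ref{lem:sparse} then gives $|\beta_\ell|\le cx_s^{-\ell}\|\beta\|_C$, and \eqref{eq:tail} follows from $\sum_{\ell\ge k}\beta_\ell=\beta(1)-\sum_{\ell<k}\beta_\ell$.

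Now let $L$ be the largest integer with $x_q^L\ge4\eps$, and define
\[
y_\ell=\frac{2\eps}{\Sigma_{\bar s}}\sum_{k\le\min\{\ell,L\}}\sqrt{w_k}\,x_{\bar s}^k,\qquad y_\infty=2\eps .
\]
We have $y_\ell=y_\infty$ for $\ell\ge L$, and $|y_\ell-y_\infty|\le2\eps\le x_q^\ell/2$ for $\ell<L$. Hence the two families obtained by adding $\pm y$ to \eqref{eq:hard} belong to $\mathcal A$. Let $\beta\ne0$ have at most $s$ nonzero entries, and let $n$ be the largest index in its support. By \eqref{eq:tail},
\[
|\beta^Ty|=\frac{2\eps}{\Sigma_{\bar s}}\Big|\sum_{k\le L}\sqrt{w_k}\,x_{\bar s}^k\sum_{\ell\ge k}\beta_\ell\Big|\le\frac{c\eps}{\Sigma_{\bar s}}\|\beta\|_C\sum_{k\le n}\sqrt{w_k}\le\frac{c'\eps}{\Sigma_{\bar s}}\sqrt{W(\beta)}\,\|\beta\|_C .
\]
So \eqref{eq:certificate} holds with $p=\Sigma_{\bar s}^2/(2c'\eps)^2$. If the expected cost were at most $p$ for both families, Lemma~\ref{lem:twopoint} would give an MSE of at least $2\eps^2$ for one of them. Now apply \eqref{eq:phi}.
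\end{proof}

\section{Comparison with the RE estimators}\label{sec:compare}
By Theorem~\ref{thm:worst}, the SAOB and the RE estimator have the same worst-case complexity. For a given family they can differ. To quantify this, consider the rescaled remainders $g_\ell:=x_q^{-\ell}r_\ell$ in \eqref{eq:exp} and their Kolmogorov widths in $L^2$,
\[
\rho_n:=\inf_{\dim U\le n}\ \sup_{\ell\ge1}\ \dist(g_\ell,U),\qquad n\ge0,
\]
where $U$ ranges over linear subspaces. Assumption~\ref{ass:exp} gives only $\rho_n\le1$. We need a bound on Gram--Schmidt residuals in terms of widths. Its proof adapts the determinant argument used for greedy algorithms in \cite{DPW}.

\begin{lemma}[Gram--Schmidt residuals]\label{lem:gs}
Let $f_1,\dots,f_N$ be vectors in a Hilbert space, and let the $n$th Kolmogorov width of $\{f_1,\dots,f_N\}$ be at most $\rho_n$ for all $n\ge0$. Then
\[
\sum_{i=1}^N\dist\big(f_i,\spn\{f_1,\dots,f_{i-1}\}\big)\le13\sum_{n=0}^{N-1}\rho_n .
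\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:gs}.
\end{proof}

\begin{theorem}[SAOB with the RE bias vector]\label{thm:compare}
Let Assumption~\ref{ass:exp} hold with $\Var(Z)>0$, and let $0<\eps\le1/2$. Let $L\ge1$ be the least level with $c_0x_q^L\le\eps/2$, and let $P_\eps$ be the smallest budget at which the SAOB with bias vector $v^{L,q}$ has MSE at most $\eps^2$.
\begin{itemize}
\item[$(i)$] If $\gc\ne2\gamma^q$, then $P_\eps\simeq\phi_q(\eps)$.
\item[$(ii)$] If $\gc=2\gamma^q$, then
\begin{equation}\label{eq:widths}
P_\eps\simeq\eps^{-2}\Big(1+\sum_{k=1}^Lx_q^{-k}d_{k-1}(Z)\Big)^2\le c\,\eps^{-2}\Big(1+\sum_{n=0}^{L-1}\rho_n\Big)^2 .
\end{equation}
In particular, $P_\eps=o(\eps^{-2}(\log\eps)^2)$ if $\{g_\ell\}$ is relatively compact in $L^2$, and $P_\eps\simeq\eps^{-2}$ if $\sum_n\rho_n<\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:main}, $P_\eps\simeq w_L+\eps^{-2}T_L(Z)^2$, where $w_L\simeq\eps^{-\gc/\gamma^q}$ and $d_k(Z)\le c_0x_q^k$. If $\gc<2\gamma^q$, then $T_L(Z)\simeq1$ and $w_L\le c\eps^{-2}$. If $\gc>2\gamma^q$, then $\eps^{-2}T_L(Z)^2\le cw_L$. This proves $(i)$. If $\gc=2\gamma^q$, then $\sqrt{w_k}\simeq x_q^{-k}$, which gives the first relation in \eqref{eq:widths}.

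For the second relation put $u_k:=x_q^{-k}(Z_{v^{k,q}}-Z_{v^{k-1,q}})\in\mathcal V_k$. By \eqref{eq:poly} and \eqref{eq:vdiff}, for $k\ge q$ the variable $u_k$ is a linear combination of $g_{k-q+1},\dots,g_k$ whose coefficients do not depend on $k$. Hence the $n$th width of $\{u_k:k\ge q\}$ is at most $c\rho_n$. Lemma~\ref{lem:re} shows that $Z=Z_{v^{k-1,q}}+\sum_{m\ge0}x_q^{k+m}u_{k+m}$ in $L^2$, and therefore
\begin{equation}\label{eq:dtail}
x_q^{-k}d_{k-1}(Z)\le\sum_{m\ge0}x_q^m\,d_{k-1}(u_{k+m}).
\end{equation}
Fix $m$ and split $\{q,\dots,L\}$ into residue classes modulo $m+1$. If $k'<k$ lie in the same class, then $k'+m\le k-1$, so $u_{k'+m}\in\mathcal V_{k-1}$. Thus $d_{k-1}(u_{k+m})$ is at most the distance of $u_{k+m}$ from the span of its predecessors $u_{k'+m}$ in that class. Applying Lemma~\ref{lem:gs} to each class gives
\[
\sum_{k=q}^Ld_{k-1}(u_{k+m})\le c\,(m+1)\sum_{n<L}\rho_n .
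\]
We sum \eqref{eq:dtail} over $q\le k\le L$ and use $\sum_m(m+1)x_q^m<\infty$. The indices $k<q$ contribute a constant, and \eqref{eq:widths} follows. Finally, $L\simeq|\log\eps|$, and relative compactness implies $\rho_n\to0$.
\end{proof}

\begin{remark}[Smooth parameter dependence]
Suppose that the random input is a parameter in $[-1,1]^d$ and that the $g_\ell$ are bounded in $C^\nu([-1,1]^d)$ with $\nu>d$. Piecewise polynomial approximation gives $\rho_n\le cn^{-\nu/d}$, which is summable. For $q=2$ the hypothesis is just the error bound $\|Z_\ell-Z\|_{C^\nu}\le c2^{-\ell\gamma^2}$. So in the critical regime of MLMC, the SAOB then has cost of order $\eps^{-2}$ without any expansion of the error.
\end{remark}

\begin{remark}[Sharpness of the width bound]
Let $1\ge\rho'_0\ge\rho'_1\ge\dots>0$. In \eqref{eq:hard} replace $\xi_k$ by $\rho'_k\xi_k$ and put $c_j=0$. The subspace $\spn\{\xi_1,\dots,\xi_n\}$ shows that $\rho_n\le\rho'_n$, while $d_{k-1}(Z)\ge ax_q^k\rho'_k$. So the upper bound in \eqref{eq:widths} is attained for every prescribed decay of the widths.
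\end{remark}

The last example shows that the SAOB can be cheaper than every RE estimator, and not only cheaper than the known bound for them.

\begin{example}[Oscillating error]\label{ex:osc}
Let $0<\gamma<\gamma'$, $w_\ell\simeq2^{\ell\gc}$ and
\[
Z_\ell=Z+(-2^{-\gamma})^\ell\zeta+2^{-\ell\gamma'}\xi_\ell,
\]
where $Z,\zeta,\xi_1,\xi_2,\dots$ are independent with unit variance, $\E[\zeta]=1$ and $\E[\xi_\ell]=0$. An error term of this form, with $\gamma=1$, arises when the midpoint rule on dyadic grids is applied to a function with a jump at $1/3$.

Consider an RE estimator of any fixed order $q$ and with any positive rates. The polynomials \eqref{eq:vdiff} have no negative zeros. Hence the bias $|v^{L,q}(-2^{-\gamma})|$ is of exact order $2^{-L\gamma}$, and $\|v^{k,q}-v^{k-1,q}\|_C\ge c^{-1}2^{-k\gamma}$. By the Cauchy--Schwarz inequality, for all sample numbers, an MSE of $\eps^2$ costs at least a multiple of
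\[
\eps^{-2}(\log\eps)^2\quad\text{if }\gc=2\gamma,\qquad\qquad\eps^{-\gc/\gamma}\quad\text{if }\gc>2\gamma .
\]

After rescaling, Assumption~\ref{ass:exp} holds with $q=2$ and $\gamma^2=\gamma$. The subspace $\spn\{\zeta,\xi_1,\dots,\xi_{n-1}\}$ gives $\rho_n\le c2^{-n(\gamma'-\gamma)}$. If $\gc=2\gamma$, the SAOB with the MLMC bias vector $e_L$ therefore has cost of order $\eps^{-2}$. If $2\gamma<\gc<2\gamma'$, take $\alpha=(e_L+2^{-\gamma}e_{L-1})/(1+2^{-\gamma})$. This vector eliminates $\zeta$, so $\|Z-Z_\alpha\|_{L^2}\le c2^{-L\gamma'}$ and $d_k(Z)\le c2^{-k\gamma'}$. Corollary~\ref{cor:main} again gives a cost of order $\eps^{-2}$. The gain $\eps^{2-\gc/\gamma}$ can be an arbitrarily large power of $1/\eps$.
\end{example}

\section{Conclusions}\label{sec:conclusions}
For geometrically growing costs, the cost of the SAOB is determined up to constants by the cost of the finest model and a weighted sum of regression residuals. With a suitable bias vector, the SAOB is optimal up to constants among all algorithms that only sample the models.

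This settles the comparison with Richardson extrapolation. In the worst case over all families with a given expansion, no algorithm beats the RE estimator. For a fixed family and the RE bias vector, the SAOB can gain only in the critical case, where it removes the whole factor $(\log\eps)^2$ if the rescaled remainders have summable widths. With another bias vector it can gain any power of $1/\eps$.

Two questions remain. For a finite coupling number we have determined the worst-case complexity, but not a formula for every covariance matrix. We also do not know how much of the gain in \eqref{eq:widths} survives if the covariances have to be estimated within the budget.

\appendix

\section{Proof of Lemma~\ref{lem:re}}\label{app:re}
Let $k\ge s-1$. By \eqref{eq:vdiff}, $v^{k,s}(1)=1$ and $v^{k,s}(x_j)=0$ for $2\le j<s$, while $|v^{k,s}(x_j)|\le cx_s^k$ for $j\ge s$. The nonzero entries of $v^{k,s}$ are the coefficients of $\pi_s$, placed at indices larger than $k-s+1$. So \eqref{eq:poly} gives the error bound. The finitely many smaller $k$ only affect the constant.

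If $v^{L,t}=\sum_{k=1}^L\lambda_kv^{k,s}$, then $a_k=\sum_{j\ge k}\lambda_j$. First let $s\le t$. Up to finitely many cases we may assume $L\ge t-1$. Then $v^{L,t}=(\pi_t/\pi_s)\,v^{L-t+s,s}$, and $x\,v^{k,s}=v^{k+1,s}$ for $k\ge s-1$. Hence the nonzero $\lambda_k$ are the coefficients of the fixed polynomial $\pi_t/\pi_s$, and the $a_k$ are bounded.

Now let $s>t$. For $L\le t-1$ we have $v^{L,t}=v^{L,s}$, so all $a_k=1$. For $L\ge t$ we have $v^{L,t}=x^{L-t+1}v^{t-1,s}$. By \eqref{eq:v},
\[
x\,v^{k,s}=(1-\tilde x_{k+1})\,v^{k+1,s}+\tilde x_{k+1}\,v^{k,s}\qquad(k\ge1),
\]
where $0\le\tilde x_{k+1}<1$. Applying this $L-t+1$ times shows that $v^{L,t}$ is a convex combination of $v^{t-1,s},\dots,v^{L,s}$. Thus $0\le a_k\le1$.\qed

\section{Proof of Lemma~\ref{lem:twopoint}}\label{app:twopoint}
For a finite set $S$ of models put $I(S)=y_S^TC_{S,S}^{-1}y_S$, with $I(\emptyset)=0$. This is the maximum of $(\beta^Ty)^2/\|\beta\|_C^2$ over $\beta\ne0$ supported in $S$. By \eqref{eq:certificate}, $I(S)\le\sum_{\ell\in S}w_\ell/(4p)$ for every set $S$ that the algorithm may evaluate at one input.

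Let $\mathbb P_\pm$ be the laws of the seed and the observations for the two families. Consider a step that evaluates $Z_\ell(\omega_i)$, and let $S$ be the set of models evaluated at $\omega_i$ before. Given the past, the new observation is Gaussian under both laws, with the same variance $\sigma^2=C_{\ell,\ell}-C_{\ell,S}C_{S,S}^{-1}C_{S,\ell}$. The two conditional means differ by $2h$, where $h=y_\ell-C_{\ell,S}C_{S,S}^{-1}y_S$. By block inversion, the conditional Kullback--Leibler divergence is
\[
2h^2/\sigma^2=2\big(I(S\cup\{\ell\})-I(S)\big).
\]
These terms telescope for each input. Let $S_i$ be the set of all models evaluated at $\omega_i$. The chain rule, applied to the first $n$ steps and followed by $n\to\infty$, gives
\[
\operatorname{KL}(\mathbb P_+\,\|\,\mathbb P_-)=2\,\E_+\Big[\sum_iI(S_i)\Big]\le\frac12 .
\]
By Pinsker's inequality the total variation distance is at most $1/2$. Every output $\widehat\mu$ satisfies $(\widehat\mu-y_\infty)^2+(\widehat\mu+y_\infty)^2\ge2y_\infty^2$. So the two MSEs add up to at least $2y_\infty^2\int\min\{d\mathbb P_+,d\mathbb P_-\}\ge y_\infty^2$.\qed

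\section{Proof of Lemma~\ref{lem:sparse}}\label{app:sparse}
For $b\in\R^s$ let $f_b(t)=\sum_jb_jx_j^t$. By Rolle's theorem, a nontrivial exponential sum with $n$ terms has at most $n-1$ real zeros. We claim that there is $\eta>0$ such that $|f_b(0)|\ge\eta$ whenever $\|b\|_1=1$ and $f_b$ vanishes at $s-1$ distinct nonzero integers.

Suppose not. Then there are such vectors $b^n$ converging to some $b$ with $\|b\|_1=1$ and $f_b(0)=0$. After passing to a subsequence, each of the $s-1$ ordered zeros of $f_{b^n}$ is either constant in $n$ or tends to $\pm\infty$. Say that $n_+$ of them tend to $+\infty$ and $n_-$ to $-\infty$.

For $i\le n_+$ apply the operator $\prod_{m<i}(d/dt-\log x_m)$ to $f_{b^n}$. The result is $\sum_{j\ge i}\lambda_{ij}b_j^nx_j^t$, where $\lambda_{ij}=\prod_{m<i}\log(x_j/x_m)\ne0$. Each factor of the operator equals $x_m^t\,(d/dt)\,x_m^{-t}$. So by Rolle's theorem the result has a zero $\tau_n$ with $\tau_n\to+\infty$. Dividing by $x_i^{\tau_n}$ and passing to the limit gives $b_i=0$. In the same way the last $n_-$ entries of $b$ vanish. Hence $f_b$ has at most $s-n_+-n_-$ terms. It vanishes at $0$ and at the $s-1-n_+-n_-$ constant zeros, so $b=0$. This contradiction proves the claim.

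Now let $\beta_\ell\ne0$. Choose $s-1$ distinct nonzero integers that include $m-\ell$ for all $m\in\supp\beta\setminus\{\ell\}$. Choose $b$ with $\|b\|_1=1$ such that $f_b$ vanishes at these integers. Then
\[
\beta_\ell f_b(0)=\sum_m\beta_mf_b(m-\ell)=\sum_jb_jx_j^{-\ell}\beta(x_j),
\]
and therefore $\eta|\beta_\ell|\le x_s^{-\ell}\max_j|\beta(x_j)|$.\qed

\section{Proof of Lemma~\ref{lem:gs}}\label{app:gs}
Let $\tau_1\ge\dots\ge\tau_N$ be the distances in the lemma, sorted by size. Fix $n\le N$ and select $n$ vectors that correspond to $\tau_1,\dots,\tau_n$, keeping their original order. Let $F$ be the operator on $\R^n$ with these columns, and let $s_1\ge\dots\ge s_n$ be its singular values. Omitting vectors can only increase the Gram--Schmidt residuals, so
\[
\tau_n^n\le\det(F^*F)^{1/2}=s_1\cdots s_n .
\]
If $\Pi$ is an orthogonal projection of rank at most $m$, the Eckart--Young theorem gives $\sum_{j>m}s_j^2\le\|F-\Pi F\|_{\mathrm{HS}}^2$. Hence $\sum_{j>m}s_j^2\le n\rho_m^2$. Taking $m=\lfloor j/2\rfloor$ yields $s_j\le(2n/j)^{1/2}\rho_{\lfloor j/2\rfloor}$. Since $n!\ge(n/e)^n$, we obtain
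\[
\tau_n\le\sqrt{2e}\,\Big(\prod_{j=1}^n\rho_{\lfloor j/2\rfloor}\Big)^{1/n}.
\]
Carleman's inequality \cite{HLP} states that $\sum_{n\le N}(a_1\cdots a_n)^{1/n}\le e\sum_{j\le N}a_j$ for $a_j\ge0$. Consequently,
\[
\sum_{n\le N}\tau_n\le e\sqrt{2e}\sum_{j\le N}\rho_{\lfloor j/2\rfloor}\le2e\sqrt{2e}\sum_{n<N}\rho_n,
\]
and $2e\sqrt{2e}<13$.\qed

\begin{thebibliography}{99}

\bibitem{Cliffe}
{\sc K.~A. Cliffe, M.~B. Giles, R.~Scheichl, and A.~L. Teckentrup}, {\em Multilevel Monte Carlo methods and applications to elliptic PDEs with random coefficients}, Comput. Vis. Sci., 14 (2011), pp.~3--15.

\bibitem{MultiPPI}
{\sc C.~Cowen-Breen, A.~Agarwal, S.~Bates, W.~W. Cohen, J.~Eisenstein, A.~Globerson, and A.~Fisch}, {\em Multiple-prediction-powered inference}, arXiv:2603.27414, 2026.

\bibitem{CDMR}
{\sc J.~Creutzig, S.~Dereich, T.~M\"uller-Gronbach, and K.~Ritter}, {\em Infinite-dimensional quadrature and approximation of distributions}, Found. Comput. Math., 9 (2009), pp.~391--429.

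\bibitem{CWW}
{\sc M.~Croci, K.~E. Willcox, and S.~J. Wright}, {\em Multi-output multilevel best linear unbiased estimators via semidefinite programming}, arXiv:2301.07831, 2023.

\bibitem{DPW}
{\sc R.~DeVore, G.~Petrova, and P.~Wojtaszczyk}, {\em Greedy algorithms for reduced bases in Banach spaces}, Constr. Approx., 37 (2013), pp.~455--466.

\bibitem{Donoho}
{\sc D.~L. Donoho}, {\em Statistical estimation and optimal recovery}, Ann. Statist., 22 (1994), pp.~238--270.

\bibitem{Giles08}
{\sc M.~B. Giles}, {\em Multilevel Monte Carlo path simulation}, Oper. Res., 56 (2008), pp.~607--617.

\bibitem{Giles15}
{\sc M.~B. Giles}, {\em Multilevel Monte Carlo methods}, Acta Numer., 24 (2015), pp.~259--328.

\bibitem{GGEJ}
{\sc A.~A. Gorodetsky, G.~Geraci, M.~S. Eldred, and J.~D. Jakeman}, {\em A generalized approximate control variate framework for multifidelity uncertainty quantification}, J. Comput. Phys., 408 (2020), 109257.

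\bibitem{HLP}
{\sc G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya}, {\em Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{LP}
{\sc V.~Lemaire and G.~Pag\`es}, {\em Multilevel Richardson--Romberg extrapolation}, Bernoulli, 23 (2017), pp.~2643--2692.

\bibitem{LiWare}
{\sc Y.~Li and A.~Ware}, {\em A weighted multilevel Monte Carlo method}, arXiv:2405.03453, 2024.

\bibitem{PWG}
{\sc B.~Peherstorfer, K.~Willcox, and M.~Gunzburger}, {\em Optimal model management for multifidelity Monte Carlo estimation}, SIAM J. Sci. Comput., 38 (2016), pp.~A3163--A3194.

\bibitem{Pisier}
{\sc G.~Pisier}, {\em Remarques sur un r\'esultat non publi\'e de B.~Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, \'Ecole Polytechnique, Exp.~V.

\bibitem{RQ}
{\sc A.~Rex and E.~Qian}, {\em Analytically optimal sample allocations for nested multivariate multifidelity control variate estimators}, arXiv:2610.19371, 2026.

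\bibitem{Thesis}
{\sc D.~Schaden}, {\em Variance Reduction with Multilevel Estimators}, dissertation, Technische Universit\"at M\"unchen, 2021.

\bibitem{SU20}
{\sc D.~Schaden and E.~Ullmann}, {\em On multilevel best linear unbiased estimators}, SIAM/ASA J. Uncertain. Quantif., 8 (2020), pp.~601--635.

\bibitem{SU21}
{\sc D.~Schaden and E.~Ullmann}, {\em Asymptotic analysis of multilevel best linear unbiased estimators}, SIAM/ASA J. Uncertain. Quantif., 9 (2021), pp.~953--978. Section numbers refer to arXiv:2012.03658.

\bibitem{Tsybakov}
{\sc A.~B. Tsybakov}, {\em Introduction to Nonparametric Estimation}, Springer, New York, 2009.

\end{thebibliography}
\end{document}
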